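\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dm}{\,\mathrm{d}\mu}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[Sub-Laplacians with characteristic points]{Essential self-adjointness of singular sub-Laplacians with characteristic points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47B25, 35H20, 53C17, 81Q10.}
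\keywords{Sub-Laplacian, quantum confinement, characteristic point, Hardy inequality.}

\begin{abstract}
We consider the sub-Laplacian of a complete sub-Riemannian manifold with respect to a measure which behaves like $|G|^a$ near a compact smooth hypersurface $\{G=0\}$. We prove that it is essentially self-adjoint on the complement of the hypersurface if and only if $a\le -1$ or $a\ge 3$, in every dimension and for an arbitrary set of characteristic points. This solves a problem left open by Franceschi, Prandi and Rizzi. We deduce quantum confinement for generic distributions of rank two in dimension three. We also prove it for generic almost-Riemannian structures on compact manifolds of any dimension, whose singular sets need not be smooth.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}
Let $M$ be a complete sub-Riemannian manifold of dimension $n\ge2$, with local generating family $X_1,\dots,X_m$, and write $\nabla u=(X_1u,\dots,X_mu)$. Fix a closed set $Z\subset M$ and a measure $\mu$ on $\Omega=M\setminus Z$ with smooth positive density. The \emph{sub-Laplacian} $\Delta$ is defined by
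\[
-\int_\Omega v\,\Delta u\dm=\int_\Omega\nabla u\cdot\nabla v\dm\qquad\text{for all }u,v\in C_c^\infty(\Omega).
\]
If $\Delta$, with domain $C_c^\infty(\Omega)$, is essentially self-adjoint in $L^2(\mu)$, then no boundary condition is needed on $Z$, and a quantum particle cannot leave a connected component of $\Omega$. This is known as \emph{quantum confinement}.

We say that $\mu$ has \emph{order} $a\in\R$ along $Z$ if every point of $Z$ has a neighbourhood in which
\begin{equation}\label{order}
Z=\{G=0\},\qquad dG\ne0,\qquad \mu=|G|^a\nu ,
\end{equation}
where $G$ is a smooth function and $\nu$ is a smooth positive measure. A point of $Z$ is a \emph{characteristic} (or \emph{tangency}) point if $\nabla G=0$ there. Measures of negative order arise from the geometry itself. The volume of an almost-Riemannian structure, for which $m=n$, is $|\det(X_1,\dots,X_n)|^{-1}\dd x$. The Popp measure of a distribution of rank two in dimension three is a constant multiple of $|\det(X_1,X_2,[X_1,X_2])|^{-1}\dd x$, see \cite{BR}. In the latter case $Z$ is called the \emph{Martinet surface}.

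Boscain and Laurent \cite{BL} proved confinement for compact orientable almost-Riemannian surfaces of step two and for a model Martinet structure. They conjectured that it is a general property of structures which are singular along a hypersurface. Prandi, Rizzi and Seri \cite{PRS} in the almost-Riemannian case, and Franceschi, Prandi and Rizzi \cite{FPR} in general, obtained a criterion which gives essential self-adjointness for $a\le-1$ and for $a\ge3$, provided that $Z$ is compact and \emph{has no characteristic points}. Their proofs, which follow \cite{NN}, combine an Agmon estimate with a Hardy inequality for the distance $\delta$ from $Z$. They rely on a tubular neighbourhood theorem and on the smoothness of $\delta$, neither of which is available near a characteristic point.

Characteristic points cannot in general be removed by a perturbation. For instance, every closed Martinet surface with nonzero Euler characteristic contains one. The problem of self-adjointness in their presence was raised in \cite{FPR2}; see also \cite[\S~5.7]{GM}. The closest published work that we know of is \cite{Be}, which studies the closure of certain singular perturbations of $\Delta$ on surfaces with tangency points.

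We solve this problem for all measures of the form \eqref{order}. If $Z$ is compact and nonempty, then \emph{$\Delta$ is essentially self-adjoint if and only if $a\le-1$ or $a\ge3$} (Corollary~\ref{iff}). There is no restriction on the dimension, the rank, the step or the characteristic set, and for $a\le-1$ compactness is not needed (Theorem~\ref{main}). In particular, generic Martinet surfaces are confining (Corollary~\ref{popp}). We then prove that \emph{the Laplace--Beltrami operator of a generic almost-Riemannian structure on a compact manifold of any dimension is essentially self-adjoint} (Theorem~\ref{generic}). For $n\ge4$ this requires further work, since $Z$ may then have stable determinantal singularities.

Our starting point is an idea of Lamberti and Pinchover \cite{LP}, who met a similar obstacle in the study of the Hardy inequality on $C^{1,\gamma}$ domains. They avoid tubular coordinates by replacing $\delta$ with a more regular function $G$ vanishing at the boundary, and they build supersolutions as functions of $G$, such as $G^\alpha-G^\beta$. Here this role is played by the defining function in \eqref{order}, and by a suitable quadratic form near points of corank two.

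At a characteristic point the supersolutions alone do not suffice. For $a\le-1$ they show that a subsolution $u\in L^2(\mu)$ satisfies $|G|^{1/2}\nabla u\in L^2(\mu)$ locally, whereas we need $\nabla u\in L^2(\mu)$. To close this gap we use coordinates $(y,t)$ with $t=G$ and test the inequality for $u$ with $(1+hP)^{-1}u$, where
\[
P=\partial_t+(-\Delta_y)^{1/2}.
\]
The resolvent of $P$ moves mass away from $Z$, so it gains one power of $t$ and is accretive in $L^2(\mu)$. Since $P$ is elliptic, it also controls its own commutators with the fields $X_i$. This step is related to Friedrichs' mollifier lemma \cite{Fr}, to Ladyzhenskaya's use of a primitive of the solution as a test function \cite{La}, and to the inward translations of Savar\'e \cite{Sa}.

For $a\le-1$ the argument yields a Liouville theorem of Yau's type \cite{Ya} in $L^q(\mu)$, $2\le q<\infty$. A single characteristic point can destroy this property for any given $q<2$ (Theorem~\ref{sharp}), so the exponent relevant to self-adjointness is exactly the borderline one. We do not study the discreteness of the spectrum, and we make no claim about densities which degenerate in ways other than those described above.

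Section~\ref{sec2} reduces self-adjointness to a local property of subsolutions. The supersolutions and test functions are constructed in Section~\ref{sec3} and are applied to hypersurfaces in Section~\ref{sec4}. Section~\ref{sec5} treats generic almost-Riemannian structures, and Section~\ref{sec6} contains the negative results.

\section{Preliminaries}\label{sec2}
A sub-Riemannian structure on a connected smooth manifold $M$ consists of a Euclidean vector bundle $E$ and a morphism $\mathfrak f:E\to TM$ such that the images $X_1,\dots,X_m$ of local orthonormal frames are bracket generating. It is \emph{complete} if the associated distance $d$ is complete, in which case closed balls are compact. We refer to \cite{ABB} for these notions. All functions below are real-valued.

Let $\cH$ be the closure of $C_c^\infty(\Omega)$ in the norm $(\int(|\nabla v|^2+v^2)\dm)^{1/2}$. We shall often use the fact that a bounded sequence in $\cH$ which converges in $L^2(\mu)$ has its limit in $\cH$ and converges weakly there.

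For an open set $U\subset M$, let $\cL(U)$ be the class of continuous functions $\rho\ge0$ with compact support in $U$ whose distributional gradient $\nabla\rho$ is bounded. By Friedrichs' lemma \cite{Fr}, multiplication by such a function is a bounded operator on $\cH$. A function which is $L$-Lipschitz for $d$ satisfies $|\nabla\rho|\le L$, see \cite[Theorem~1.3]{GN}. Hence, if $M$ is complete and $o\in M$, then
\begin{equation}\label{rhoj}
\rho_j:=\min\{1,(2-d(o,\cdot)/j)_+\}\in\cL(M),\qquad|\nabla\rho_j|\le1/j .
\end{equation}

Locally $\Delta=\sum_iL_i$, where $L_i\Phi=\Div_\mu((X_i\Phi)X_i)$. If $\mu=|G|^a\nu$, then
\begin{equation}\label{Li}
L_i\Phi=X_i^2\Phi+(\Div_\nu X_i)X_i\Phi+a\,\frac{X_iG\,X_i\Phi}{G},\qquad
\Delta\Phi=\Delta_\nu\Phi+a\,\frac{\nabla G\cdot\nabla\Phi}{G},
\end{equation}
where the sub-Laplacian $\Delta_\nu$ of $\nu$ has smooth coefficients across $Z$. Let $\Phi$ be smooth and positive in an open subset $O$ of $\Omega$ on which the $X_i$ are defined. Expanding $\int(X_iv-vX_i\Phi/(2\Phi))^2\dm\ge0$ and integrating by parts, we get
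\begin{equation}\label{hardy}
\int(X_iv)^2\dm\ge\int\left(\frac{(X_i\Phi)^2}{4\Phi^2}-\frac{L_i\Phi}{2\Phi}\right)v^2\dm\qquad\text{for all }v\in C_c^\infty(O).
\end{equation}
This is the supersolution construction of Hardy weights, see \cite{DFP}.

\begin{defn}
We denote by $\cS(U)$ the class of non-negative, locally Lipschitz functions $u$ on $\Omega\cap U$ such that $u\in L^2(\Omega\cap U,\mu)$ and $\Delta u\ge0$ weakly in $\Omega\cap U$. A point of $U$ is \emph{regular} for $u$ if $\chi u\in\cH$ for some $\chi\in C_c^\infty(U)$ equal to $1$ near that point. The remaining points form a relatively closed subset $B(u)$ of $Z\cap U$.
\end{defn}

The following form of Agmon's inequality is standard.

\begin{lem}\label{agmon}
Let $u\in\cS(U)$, and let $\rho\in\cL(U)$ vanish on $B(u)$. Then $\rho u\in\cH$ and
\begin{equation}\label{agmon1}
\int|\nabla(\rho u)|^2\dm\le\int u^2|\nabla\rho|^2\dm .
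\end{equation}
\end{lem}
\begin{proof}
Assume first that $\supp\rho\cap B(u)=\emptyset$. By a partition of unity, $\chi u\in\cH$ for some $\chi\in C_c^\infty(U)$ equal to $1$ near $\supp\rho$. Let $v_j\in C_c^\infty(\Omega)$ converge to $\chi u$ in $\cH$. The functions $\rho^2|v_j|$ are non-negative, have compact support in $\Omega\cap U$, and converge weakly in $\cH$ to $\rho^2u$. Using them as test functions we get $\int\nabla u\cdot\nabla(\rho^2u)\dm\le0$, which is \eqref{agmon1}. In the general case we apply this to $(\rho-\eps)_+$ and let $\eps\to0$.
\end{proof}

For a compact set $S$ we write $S_h=\{\varrho<h\}$, where $\varrho$ is the distance to $S$ in a fixed auxiliary Riemannian metric. The second part of the next lemma is a variant of the usual capacity argument for removable sets, cf.\ \cite{HMS}.

\begin{lem}\label{criterion}
Let $M$ be complete.
\begin{itemize}
\item[(i)] If $u\in\cS(M)$ and $B(u)=\emptyset$, then $u$ is locally constant.
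\item[(ii)] Let $S\subset Z$ be compact, possibly empty. Assume that $B(u)\subset S$ for all $u\in\cS(M)$, and that every bounded $w\in\cH$ satisfies
\begin{equation}\label{small}
\int_{S_h}w^2\dm=O(h^4)\qquad\text{as }h\to0 .
\end{equation}
Then $\Delta$ is essentially self-adjoint.
\end{itemize}
\end{lem}
\begin{proof}
(i) By \eqref{rhoj} and \eqref{agmon1} we have $\nabla u=0$. Hence all brackets of the $X_i$ annihilate $u$, and $du=0$.

(ii) By \cite[Theorem~X.26]{RS} it is enough to show that a distributional solution $u_0\in L^2(\mu)$ of $\Delta u_0=u_0$ in $\Omega$ vanishes. By H\"ormander's hypoellipticity theorem \cite{Ho}, $u_0$ is smooth in $\Omega$. Thus $u=|u_0|$ is locally Lipschitz and satisfies $\Delta u\ge u$, so that $u\in\cS(M)$. If $S=\emptyset$, then (i) gives $u=0$.

Let $S\ne\emptyset$. Fix $0\le f\in C_c^\infty(\Omega)$ and let $w\in\cH$ be the weak solution of $w-\Delta w=f$. It is smooth in $\Omega$, and testing with $w_-$ and $(w-\max f)_+$ gives $0\le w\le\max f$. For small $h$ we have $f=0$ in $S_{4h}$, and hence $w\in\cS(S_{4h})$. Lemma~\ref{agmon}, with the function $\min\{\varrho/h,1,(3-\varrho/h)_+\}$, gives
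\begin{equation}\label{cacc}
\int_{\{h<\varrho<2h\}}|\nabla u|^2\dm\le\frac C{h^2}\int_{S_{3h}}u^2\dm,
\end{equation}
and the same estimate for $w$.

Now let $\rho=\rho_j\min\{1,(\varrho/h-1)_+\}$. Letting $j\to\infty$ in \eqref{agmon1}, we see that $\nabla u$ is square integrable on $\{\varrho>2h\}$. We test the equation for $w$ with $\rho u$ and the inequality $\Delta u\ge u$ with $\rho w$; the latter is justified as in the proof of Lemma~\ref{agmon}. Subtracting, we get
\[
\int f\rho u\dm\le\int\nabla\rho\cdot(u\nabla w-w\nabla u)\dm .
\]
Letting $j\to\infty$ and using \eqref{cacc}, we obtain
\[
\int fu\dm\le\frac C{h^2}\Big(\int_{S_{3h}}u^2\dm\Big)^{1/2}\Big(\int_{S_{3h}}w^2\dm\Big)^{1/2}.
\]
By \eqref{small}, the right-hand side tends to zero with $h$. Hence $u=0$.
\end{proof}

\section{Construction of supersolutions and test functions}\label{sec3}
In this section we assume that \eqref{order} holds near a given point of $Z$ with $a=-\alpha$, $\alpha\ge1$. We choose coordinates $(y,t)\in\R^{n-1}\times\R$ in a neighbourhood $U$ of the point, with $t=G$. Replacing $y_1$ by a primitive with respect to $y_1$ of the density of $\nu$, we may assume that
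\begin{equation}\label{coord}
\mathrm d\mu=|t|^{-\alpha}\dd y\dd t\qquad\text{in }U.
\end{equation}
We fix a smooth non-decreasing function $\theta$, equal to $0$ on $]-\infty,1]$ and to $1$ on $[2,\infty[$, and we set $\theta_\eps=\theta(t/\eps)$.

\begin{lem}\label{half}
If $u\in\cS(U)$ and $\chi\in C_c^\infty(U)$, then $\int_{\{t>0\}}\chi^2\,t\,|\nabla u|^2\dm<\infty$.
\end{lem}
\begin{proof}
For $0\le\Psi\in C_c^\infty(U\cap\{t>0\})$, the test function $\Psi u$ gives
\begin{equation}\label{half1}
\int\Psi|\nabla u|^2\dm\le\frac12\int u^2\Delta\Psi\dm .
\end{equation}
For $h>0$ let
\[
F_h(t)=\int_0^t\frac{s^\alpha}{s^\alpha+h}\dd s .
\]
Then $0\le F_h'\le\min\{1,t^\alpha/h\}$, the function $t^{-\alpha}F_h'$ is decreasing, and $F_h(t)$ increases to $t$ as $h\to0$. By \eqref{Li}, $F_h$ is a supersolution up to a bounded error:
\[
\Delta F_h=t^\alpha(t^{-\alpha}F_h')'\,|\nabla t|^2+F_h'\,\Delta_\nu t\le C\qquad\text{on }\supp\chi\cap\{t>0\}.
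\]
Since $|\nabla F_h|\le C$, $F_h\le t$ and $|\Delta\chi^2|\le C/t$, it follows that $\Delta(\chi^2F_h)\le C$, with $C$ independent of $h$.

We take $\Psi=\theta_\eps\chi^2F_h$ in \eqref{half1}. The terms of $\Delta\Psi$ which contain derivatives of $\theta_\eps$ are supported in $\{\eps\le t\le2\eps\}$ and are bounded by $C\eps^{\alpha-1}/h$. Since $\alpha\ge1$ and $u\in L^2(\mu)$, their contribution tends to zero with $\eps$. Thus
\[
\int_{\{t>0\}}\chi^2F_h|\nabla u|^2\dm\le C\int_Uu^2\dm ,
\]
and we let $h\to0$.
\end{proof}

For $\beta\ge0$, let $L^2_\beta$ be the space of functions $g\in L^2(\R^n)$ which vanish for $t<0$ and satisfy
\[
\|g\|_\beta^2:=\int_{\{t>0\}}g^2t^{-\beta}\dd y\dd t<\infty .
\]
Since the weight is non-increasing in $t$, we have
\begin{equation}\label{shift}
\|g(\cdot-\xi)\|_\beta\le\|g\|_\beta\qquad\text{for all }\xi\in\R^{n-1}\times[0,\infty[.
\end{equation}
Let $\Lambda$ be the Fourier multiplier in the variable $y$ with symbol $|\eta|$, and set
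\[
P=\partial_t+\Lambda,\qquad K_h=(1+hP)^{-1},\qquad0<h\le1 .
\]
The symbol of $1+hP$ is $1+h(i\tau+|\eta|)$, so $K_h$ is an isomorphism of $H^s(\R^n)$ onto $H^{s+1}(\R^n)$ for every $s$. Moreover, for $g\in L^2(\R^n)$ we have $K_hg\to g$ in $L^2(\R^n)$ as $h\to0$. In the next two lemmas $D=\sum_kc_k\partial_k+c_0$ is a first order operator with coefficients in $C_c^\infty(\R^n)$.

\begin{lem}\label{resolvent}
Let $g\in L^2_\beta$ and $\varphi=K_hg$. Then $\varphi$ vanishes for $t<0$, and $\varphi\ge0$ if $g\ge0$. Moreover:
\begin{itemize}
\item[(i)] $h\|\varphi\|_{\beta+2}\le2\|g\|_\beta$;
\item[(ii)] $\int_{\{t>0\}}g\varphi\,t^{-\beta-1}\dd y\dd t\ge\|\varphi\|_{\beta+1}^2$;
\item[(iii)] $[P,D]\varphi\in L^2_\beta$ and $h\|[P,D]\varphi\|_\beta\le C\|g\|_\beta$, where $C$ depends only on $D$.
\end{itemize}
\end{lem}
\begin{proof}
We have
\begin{equation}\label{duhamel}
\varphi(\cdot,t)=\frac1h\int_0^\infty e^{-s/h}e^{-s\Lambda}g(\cdot,t-s)\dd s ,
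\end{equation}
and $e^{-s\Lambda}$ is the convolution with the Poisson kernel. This proves the first two assertions.

(i) Let $N(t)=\int\varphi(y,t)^2\dd y$. By \eqref{duhamel}, $hN(t)^{1/2}\le\int_0^t\|g(\cdot,s)\|_{L^2}\dd s$. It remains to apply the classical Hardy inequality
\[
\int_0^\infty\Big(\int_0^tf\Big)^2t^{-\beta-2}\dd t\le\frac4{(\beta+1)^2}\int_0^\infty f^2t^{-\beta}\dd t .
\]

(ii) The integral converges absolutely by (i). Since $\varphi\in H^1(\R^n)$ and $\Lambda\ge0$, the function $N$ is absolutely continuous and $\int g\varphi\dd y\ge N+hN'/2$ for almost every $t$. For $0<t_1<t_2$, integration by parts gives
\[
\int_{t_1}^{t_2}N't^{-\beta-1}\dd t\ge-N(t_1)t_1^{-\beta-1}.
\]
By (i) we have $\int_0^\infty Nt^{-\beta-2}\dd t<\infty$, so the right-hand side tends to zero along a sequence $t_1\to0$. Letting also $t_2\to\infty$, we obtain (ii).

(iii) Take the Fourier transform of \eqref{duhamel} in $y$. For fixed $\eta$, the function $(1+h|\eta|)\hat\varphi(\eta,\cdot)$ is an average of forward translates of $\hat g(\eta,\cdot)$. As in \eqref{shift}, such translations do not increase the weighted norm. Hence $\|(1+h\Lambda)\varphi\|_\beta\le\|g\|_\beta$. Using also $h\partial_t\varphi=g-(1+h\Lambda)\varphi$, we get
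\begin{equation}\label{maxreg}
\|\varphi\|_\beta\le\|g\|_\beta,\qquad h\|\partial_k\varphi\|_\beta\le2\|g\|_\beta\quad(k=1,\dots,n).
\end{equation}
Now $[P,D]=\sum_k[P,c_k]\partial_k+[P,c_0]$, and $[P,c]=\partial_tc+[\Lambda,c]$ acts separately on each slice $\{t=\mathrm{const}\}$. Since $\big||\eta|-|\eta'|\big|\le|\eta-\eta'|$, Young's inequality bounds the norm of $[\Lambda,c(\cdot,t)]$ on $L^2(\R^{n-1})$ by $C\int|\eta||\hat c(\eta,t)|\dd\eta$, which is bounded in $t$. Thus (iii) follows from \eqref{maxreg}.
\end{proof}

We also need a weighted version of Friedrichs' lemma. Fix $0\le j\in C_c^\infty(\{t>0\})$ with $\int j=1$, and set $J_\eps\varphi(x)=\int j(\xi)\varphi(x-\eps\xi)\dd\xi$. If $\varphi\in L^2_\beta$, then $J_\eps\varphi$ is smooth and vanishes for $t<c\eps$, for some $c>0$.

\begin{lem}\label{friedrichs}
Let $\varphi\in L^2_\beta$, and assume that $D\varphi$, computed in the sense of distributions in $\R^n$, belongs to $L^2_\beta$. Then $J_\eps\varphi\to\varphi$ and $DJ_\eps\varphi\to D\varphi$ in the norm $\|\cdot\|_\beta$ as $\eps\to0$.
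\end{lem}
\begin{proof}
We have
\[
[c\,\partial_k,J_\eps]\varphi(x)=\int\Big(\frac{c(x)-c(x-\eps\xi)}\eps\,\partial_kj(\xi)+(\partial_kc)(x-\eps\xi)j(\xi)\Big)\varphi(x-\eps\xi)\dd\xi .
\]
By \eqref{shift}, the operators $J_\eps-1$ and $[D,J_\eps]$ are bounded on $L^2_\beta$ uniformly in $\eps$. They tend to zero on the dense subspace $C_c^\infty(\{t>0\})$, and hence on all of $L^2_\beta$. Finally, $DJ_\eps\varphi=J_\eps D\varphi+[D,J_\eps]\varphi$.
\end{proof}

\section{Characteristic points and essential self-adjointness}\label{sec4}
We can now prove the local statement on which our positive results rest.

\begin{prop}\label{local}
Let $u\in\cS(U)$. If \eqref{order} holds with $a\le-1$ near a point of $Z\cap U$, then this point is regular for $u$.
\end{prop}
\begin{proof}
We shrink $U$ so that \eqref{coord} holds, with $\alpha=-a$. The two sides of $Z$ can be treated separately, so we may assume that $u=0$ for $t<0$. Choose $\chi,\tilde\chi\in C_c^\infty(U)$ with values in $[0,1]$, such that $\chi=1$ near the given point and $\tilde\chi=1$ near $\supp\chi$. We set
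\[
v=\tilde\chi u,\qquad f_i=\chi X_iu,\qquad D_i=\chi X_i+2(X_i\chi),
\]
and extend $v$ and $f_i$ by zero to $\R^n$. Then $v\in L^2_\alpha\cap L^2_{\alpha-1}$, and $f_i\in L^2_{\alpha-1}$ by Lemma~\ref{half}.

\medskip
\emph{Step 1.} We prove that
\begin{equation}\label{Dv}
D_iv=f_i+2(X_i\chi)v\qquad\text{in the sense of distributions in }\R^n .
\end{equation}
The identity holds in $\{t>0\}$, and $D_i(\theta_\eps v)$ differs from $\theta_\eps(f_i+2(X_i\chi)v)$ by $\chi vX_i\theta_\eps$. The $L^1$ norm of this term is at most
\[
\frac C\eps\int_{\{\eps<t<2\eps\}}v\dd y\dd t\le C\eps^{(\alpha-1)/2}\Big(\int_{\{0<t<2\eps\}}v^2\dm\Big)^{1/2},
\]
which tends to zero with $\eps$.

\medskip
\emph{Step 2.} Let $\varphi=K_hv\in H^1(\R^n)$ and $\Phi_i=D_i\varphi$. By \eqref{Dv}, we have in $H^{-1}(\R^n)$
\[
(1+hP)\Phi_i=f_i+g_i,\qquad\text{where }g_i=2(X_i\chi)v+h[P,D_i]\varphi .
\]
Lemma~\ref{resolvent}(iii) gives $g_i\in L^2_\alpha\cap L^2_{\alpha-1}$ and
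\begin{equation}\label{gi}
\|g_i\|_\alpha\le C\|v\|_\alpha,
\end{equation}
with $C$ independent of $h$. Thus $\Phi_i=K_h(f_i+g_i)$ with $f_i+g_i\in L^2_{\alpha-1}$. By parts (i) and (ii) of the same lemma with $\beta=\alpha-1$, both $\varphi$ and $\Phi_i$ belong to $L^2_{\alpha+1}$, and
\begin{equation}\label{accretive}
\|\Phi_i\|_\alpha^2\le\int(f_i+g_i)\Phi_i\dm .
\end{equation}

\medskip
\emph{Step 3.} Since $\varphi\ge0$, the function $\chi^2J_\eps\varphi$ is a non-negative element of $C_c^\infty(\Omega\cap U)$. Therefore
\[
\sum_i\int f_i\,D_iJ_\eps\varphi\dm=\int\nabla u\cdot\nabla(\chi^2J_\eps\varphi)\dm\le0 .
\]
By the Cauchy--Schwarz inequality, $|\int f_i\Phi\dm|\le\|f_i\|_{\alpha-1}\|\Phi\|_{\alpha+1}$ for all $\Phi\in L^2_{\alpha+1}$. Hence Lemma~\ref{friedrichs} with $\beta=\alpha+1$ allows us to let $\eps\to0$, and $\sum_i\int f_i\Phi_i\dm\le0$. Together with \eqref{accretive} and \eqref{gi}, this gives
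\[
\sum_i\|\Phi_i\|_\alpha^2\le\sum_i\|g_i\|_\alpha^2\le C\|v\|_\alpha^2 ,
\]
uniformly in $h$.

\medskip
\emph{Step 4.} As $h\to0$ we have $\Phi_i\to D_iv$ in the sense of distributions. Hence $D_iv\in L^2_\alpha$. The functions $\chi J_\eps v$ belong to $C_c^\infty(\Omega)$ and satisfy
\[
X_i(\chi J_\eps v)=D_iJ_\eps v-(X_i\chi)J_\eps v .
\]
By Lemma~\ref{friedrichs} with $\beta=\alpha$, they converge in $\cH$ to $\chi v=\chi u$.
\end{proof}

\begin{theorem}\label{main}
Let $M$ be a complete sub-Riemannian manifold, and let $\mu$ have order $a$ along the closed hypersurface $Z$.
\begin{itemize}
\item[(i)] If $a\le-1$, then $\Delta$ is essentially self-adjoint. Moreover, for $2\le q<\infty$, every non-negative locally Lipschitz function $u\in L^q(\mu)$ with $\Delta u\ge0$ in $\Omega$ is locally constant.
\item[(ii)] If $a\ge3$ and $Z$ is compact, then $\Delta$ is essentially self-adjoint.
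\end{itemize}
\end{theorem}
\begin{proof}
(i) By Proposition~\ref{local}, $B(u)=\emptyset$ for every $u\in\cS(M)$. The first assertion follows from Lemma~\ref{criterion}(ii) with $S=\emptyset$. The second follows from Lemma~\ref{criterion}(i) applied to $u^{q/2}\in\cS(M)$.

(ii) We apply Lemma~\ref{criterion}(ii) with $S=Z$. Condition \eqref{small} holds because $\mu(S_h)=O(h^{a+1})$.
\end{proof}

\begin{corol}\label{popp}
The intrinsic Laplacian of a complete structure is essentially self-adjoint on each connected component of $M\setminus Z$ in the following cases.
\begin{itemize}
\item[(i)] The structure has rank two, $n=3$, and zero is a regular value of $\det(X_1,X_2,[X_1,X_2])$ in every chart. This condition is generic \cite{Ma}.
\item[(ii)] The structure is almost-Riemannian, and near each point of $Z$ we have $\det(X_1,\dots,X_n)=\pm G^k$, with $dG\ne0$ and a fixed integer $k\ge1$.
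\item[(iii)] More generally, the structure is equiregular outside a closed hypersurface $Z$ along which the Popp measure has order $a\le-1$.
\end{itemize}
\end{corol}
\begin{proof}
Theorem~\ref{main}(i) applies in each case, and $\Delta$ is the direct sum of its restrictions to the components of $\Omega$.
\end{proof}

\begin{rem}
Cases (ii) and (iii) extend the self-adjointness theorems for regular structures in \cite{PRS} and for Popp-regular structures in \cite{FPR}, by removing both the absence of characteristic points and the compactness of $Z$. Theorem~\ref{main} also gives the essential self-adjointness of $-\Delta+V$ for $0\le V\in C^\infty(\Omega)$, since the proof of Lemma~\ref{criterion} uses only the inequality $\Delta u\ge u$.
\end{rem}

\section{Higher corank and generic almost-Riemannian structures}\label{sec5}
In this section $E$ has rank $n$, $Z_r$ is the set where $\mathfrak f$ has corank $r$, $Z=\bigcup_{r\ge1}Z_r$, and $\mu$ is the Riemannian volume. We write $\cD_p=\mathfrak f(E_p)$.

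Near a point $p\in Z_r$, the matrix of the frame $X_1,\dots,X_n$ has an invertible block of size $n-r$. Its Schur complement $A$ is an $r\times r$ matrix which has the same corank as $\mathfrak f$ and vanishes at $p$. Moreover,
\begin{equation}\label{detA}
\mu=|G|^{-1}\nu,\qquad G=\det A ,
\end{equation}
with $\nu$ smooth and positive. We consider the following conditions.
\begin{itemize}
\item[(H1)] For all $r\ge1$ and $p\in Z_r$, the map $A$ is a submersion at $p$.
\item[(H2)] For every $p\in Z_2$, the quadratic form $\xi\mapsto\det(d_pA\,\xi)$ on $\cD_p$ takes both signs, or else $n=4$ and this form is definite.
\end{itemize}

\begin{lem}\label{thom}
The morphisms $\mathfrak f$ which satisfy {\rm(H1)} and {\rm(H2)} form a residual set in the Whitney $C^\infty$ topology.
\end{lem}
\begin{proof}
We use Thom's jet transversality theorem \cite{GG}. Condition (H1) says that $\mathfrak f$ is transversal to the manifolds of linear maps of corank $r$, so it is generic.

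The $1$-jets of corank two form a set of codimension four. For such jets, the restriction of $d_pA$ to $\cD_p$ is an arbitrary linear map $\R^{n-2}\to\R^4$. The determinant is a quadratic form of signature $(2,2)$ on $\R^4$, so it takes both signs on every subspace of dimension at least three. If $n\ge5$, the jets for which the restriction has rank at most two have codimension $4+2(n-4)>n$. If $n=4$, (H2) fails only when the form on the plane $\cD_p$ is degenerate, and these jets have codimension five. In both cases the exceptional jets are generically avoided.
\end{proof}

Under (H1) we can use the entries of $A$ as part of a system of coordinates centred at $p$. The points of $Z_1$ are then covered by Proposition~\ref{local}. Near a point of $Z_2$ the set $Z$ is the product of a quadratic cone and $\R^{n-4}$.

\begin{lem}\label{cone}
Assume {\rm(H1)} and {\rm(H2)}. Then every $p\in Z_2$ is regular for every $u\in\cS(M)$.
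\end{lem}
\begin{proof}
We work in a small coordinate neighbourhood $U$ of $p$. Since the assumptions are symmetric in $\pm G$, we may assume that $u\in\cS(U)$ vanishes outside $U_+=U\cap\{G>0\}$. By Proposition~\ref{local}, $B(u)\subset\{A=0\}$. Below, $0\le\chi\in C_c^\infty(U)$ is equal to $1$ near $p$.

We denote a quadratic form on $\R^4$ and its bilinear form by the same letter. Let $e_i=(X_iA)(p)$, and let $V$ be the span of these vectors. For every quadratic form $T=T(A)$ we have, as the point tends to $p$,
\begin{equation}\label{taylor}
X_iT=2T(e_i,A)+o(|A|),\qquad X_i^2T=2T(e_i)+o(1).
\end{equation}
After a constant rotation of the frame, the matrix $(G(e_i,e_j))$ is diagonal, with entries $\lambda_i$. The set $I=\{i:\lambda_i>0\}$ has at most two elements. For $i\in I$ we set $x_i=G(e_i,A)/\lambda_i$, and we write
\[
G=\sum_{i\in I}\lambda_ix_i^2+G_0 .
\]
Then $G_0\le0$ on $V$. By (H2), one of the following two cases occurs.

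\medskip
\emph{Case 1: $\lambda_j<0$ for some $j$.} Given $\eps\in\,]0,1[$, there is a positive definite form $T$ such that
\[
G_0\le\eps T,\qquad T(e_i)\le\eps^2\quad\text{for all }i .
\]
Indeed, if $\pi$ is the Euclidean projection onto $V^\perp$, then $G_0\le C|A||\pi A|\le\kappa|A|^2+C_\kappa|\pi A|^2$ for every $\kappa>0$. We divide the last form by $\eps$ and take $\kappa$ small.

Let $Q=\sum_{i\in I}x_i^2+T$. In what follows $U$ depends on $\eps$, but the constants do not. We have $G\le CQ$. By \eqref{taylor} and the Cauchy--Schwarz inequality for $T$, we have $X_iQ=O(\eps Q^{1/2})$ for $i\notin I$, while for $i\in I$
\[
X_iQ=2x_i+O(\eps Q^{1/2}),\qquad X_iG=2\lambda_ix_i+O(\eps Q^{1/2}),\qquad X_i^2Q=2+O(\eps).
\]
Thus \eqref{Li} gives, in $U_+$,
\[
\sum_{i\in I}L_iQ\le4+C\eps-\frac{4(G-G_0)-C\eps Q}G\le C\eps\,\frac QG,\qquad L_jG\le\lambda_j .
\]
We apply \eqref{hardy} with $\Phi=Q$ for the indices in $I$, and with $\Phi=G$ for the index $j$. Adding, and using $1/Q\le C/G$ for the terms $(X_iQ)^2/Q^2$ with $i\notin I$, we get
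\[
\int|\nabla v|^2\dm\ge\int\left(\frac{|\nabla Q|^2}{4Q^2}+\frac{|\lambda_j|/2-C\eps}G\right)v^2\dm\qquad\text{for all }v\in C_c^\infty(U_+).
\]
Note that $|\nabla Q|^2/Q^2\le C/G$. Hence, fixing $\eps$ small, we find $c>0$ such that
\begin{equation}\label{strict}
\int|\nabla v|^2\dm\ge(1+2c)\int\frac{|\nabla Q|^2}{4Q^2}\,v^2\dm .
\end{equation}
By Fatou's lemma, \eqref{strict} holds for all $v\in\cH$ which have compact support in $U$ and vanish outside $U_+$.

The function $\rho_h=\chi\min\{1,Q/h\}^{1/2}$ is Lipschitz and vanishes on $B(u)$. Lemma~\ref{agmon} and \eqref{strict} give
\[
\int|\nabla(\rho_hu)|^2\dm\le(1+c)\int\frac{|\nabla Q|^2}{4Q^2}(\rho_hu)^2\dm+C\le\frac{1+c}{1+2c}\int|\nabla(\rho_hu)|^2\dm+C ,
\]
with $C$ independent of $h$. So $\rho_hu$ is bounded in $\cH$ as $h\to0$, and $\chi u\in\cH$.

\medskip
\emph{Case 2: $n=4$ and $G$ is positive definite on the plane $V$.} We may assume that $I=\{1,2\}$, and then $e_3=e_4=0$. Let $Q=x_1^2+x_2^2$. The form $G_0$ is non-positive, and it is negative definite on $\{x_1=x_2=0\}$. Hence $|A|^2\le CQ$ in $U_+$. Since the entries of $A$ are now a full system of coordinates, the errors in \eqref{taylor} are $O(|A|^2)$ and $O(|A|)$, respectively. Consequently, in $U_+$ we have $|\nabla Q|^2\ge Q$, $\Delta_\nu Q=4+O(Q^{1/2})$ and
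\[
\nabla G\cdot\nabla Q\ge4(1-CQ^{1/2})(\lambda_1x_1^2+\lambda_2x_2^2)\ge4(1-CQ^{1/2})\,G .
\]
It follows that $\Delta Q\le CQ^{1/2}$.

We remove this error by subtracting a higher power, as in Agmon's trick used in \cite{LP}. For small $U$, the function $\tilde Q=Q-Q^{5/4}$ satisfies
\[
\Delta\tilde Q\le CQ^{1/2}-\tfrac5{16}Q^{1/4}\le0\qquad\text{in }U_+ .
\]
Hence $\Psi=\tilde Q/(\tilde Q+h)$ satisfies $-\Delta\Psi\ge2h|\nabla\tilde Q|^2(\tilde Q+h)^{-3}\ge2|\nabla\Psi|^2$. The function $\chi\Psi^{1/2}$ is Lipschitz and vanishes at $p$. We sum \eqref{hardy} over $i$, with $\Phi=\Psi$, and apply the result to $v=\chi\Psi^{1/2}u$, again by Fatou's lemma. Together with Lemma~\ref{agmon}, this gives
\begin{multline*}
\int\chi^2u^2\big(|\nabla\Psi^{1/2}|^2+|\nabla\Psi|^2\big)\dm\le\int u^2|\nabla(\chi\Psi^{1/2})|^2\dm\\
\le\int\chi^2u^2|\nabla\Psi^{1/2}|^2\dm+C .
\end{multline*}
Here $C$ is independent of $h$, because $Q$ is bounded away from zero on $U_+\cap\supp\nabla\chi$. The last integral is finite and can be cancelled. By Lemma~\ref{agmon}, $\chi\Psi u$ is then bounded in $\cH$ as $h\to0$, and $\chi u\in\cH$.
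\end{proof}

The points of corank at least three will be removed by Lemma~\ref{criterion}(ii). Their neighbourhoods have infinite volume, so we need to know that bounded functions in $\cH$ have little mass near $Z$. This will follow from the next lemma, which says that nearly characteristic points are rare. We write $|dG|$ for the Euclidean norm of the differential.

\begin{lem}\label{sublevel}
Let $K$ be a compact subset of a chart in which \eqref{detA} holds. There exist $C,N,s>0$ such that, for all $\eps,\eta,\lambda\in\,]0,1[$,
\[
\mu\big(K\cap\{|dG|\ge\eps,\ \eta\le|G|\le2\eta,\ |\nabla G|\le\lambda\}\big)\le C\eps^{-N}\lambda^{1/s}.
\]
\end{lem}
\begin{proof}
Choose $s$ so that the brackets of length at most $s$ span the tangent space near $K$. We call a quantity \emph{controlled} if it is bounded by $C\eps^{-N}$ for some $C,N$ independent of $\eps,\eta,\lambda$.

The set $K\cap\{|dG|\ge\eps\}$ is covered by a controlled number of balls of radius $c\eps$, on the double of each of which some partial derivative of $G$ has modulus at least $c\eps$. On such a double ball we replace the corresponding coordinate by $t=G$ and write
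\[
X_i=a_i\partial_t+\sum_kb_{ik}\partial_{y_k},\qquad a_i=X_iG .
\]
The density of $|t|\mu$ and the derivatives of $a_i,b_{ik}$ of any fixed order are controlled. For every vector field $Y$,
\[
[X_i,Y]t=a_i\,\partial_t(Yt)+\sum_kb_{ik}\,\partial_{y_k}(Yt)-(Yt)\,\partial_ta_i-\sum_k(Yy_k)\,\partial_{y_k}a_i .
\]
By induction, if $Y$ is a bracket of length at most $s$, then $Yt$ is a combination of the \emph{tangential} derivatives $\partial_y^\gamma a_i$, $|\gamma|<s$, whose coefficients are polynomials in the derivatives of $a_i,b_{ik}$. At each point, $|Yt|\ge c\eps$ for one of these brackets. Also, each $\partial_y^\gamma$ is a linear combination of directional derivatives of order $|\gamma|$. Hence at each point there are an index $i$, an integer $0\le k<s$ and a unit vector $e\in\R^{n-1}$ such that $|\partial_e^ka_i|\ge2\omega$, where $\omega\le1$ and $1/\omega$ is controlled. The inequality $|\partial_e^ka_i|\ge\omega$ persists on a ball in the coordinates $(y,t)$ whose inverse radius is controlled, and a controlled number of these balls cover our set.

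We now use the sublevel set estimate \cite[\S~2]{CCW}: if $k\ge1$ and $|g^{(k)}|\ge\omega$ on an interval, then $\{|g|\le\lambda\}$ has measure at most $C_k(\lambda/\omega)^{1/k}$. For $k=0$ this set is empty unless $\lambda\ge\omega$. Applying this on the lines parallel to $e$, we see that in each small ball and for each $t$, the set $\{y:|\nabla G|\le\lambda\}$ has measure at most $C\omega^{-1}\lambda^{1/s}$. It remains to integrate with respect to $\mathrm dt/|t|$ over $\eta\le|t|\le2\eta$.
\end{proof}

\begin{theorem}\label{generic}
Consider a complete almost-Riemannian structure of dimension $n\ge2$ with compact singular set $Z$, and assume {\rm(H1)} and {\rm(H2)}. Then the Laplace--Beltrami operator is essentially self-adjoint on $C_c^\infty(M\setminus Z)$. In particular, this holds for a generic almost-Riemannian structure on any compact manifold.
\end{theorem}
\begin{proof}
The set $S=\bigcup_{r\ge3}Z_r$ is compact. By Proposition~\ref{local} and Lemma~\ref{cone}, it contains $B(u)$ for every $u\in\cS(M)$. By Lemma~\ref{criterion}(ii), it is enough to prove \eqref{small} for a bounded $w\in\cH$. We may restrict the integral to a compact neighbourhood $K$ of a point of $Z_r$, $r\ge3$, near which the entries of $A$ are coordinates.

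Let $\sigma_1\le\dots\le\sigma_r$ be the singular values of $A$. The image of the Lebesgue measure under $A\mapsto\sigma$ is a constant multiple of $\prod_{i<j}(\sigma_j^2-\sigma_i^2)\dd\sigma$, see \cite{ER}. Since $|G|=\sigma_1\cdots\sigma_r$, the image of the restriction of $\mu$ to $K$ has bounded support and is at most $C\sigma_1^{-1}\sigma_2\sigma_3^3\dd\sigma$. Moreover, $\sigma_1\ge c|G|$ on $K$, and $\sigma_3\le Ch$ on $K\cap S_h$ for small $h$. Thus, for $0<\eta<1/2$,
\begin{align}
\mu(K\cap S_h\cap\{|G|\ge\eta\})&\le Ch^6|\log\eta|,\label{vol3}\\
\mu(K\cap\{\sigma_2\le\eps,\ |G|\ge\eta\})&\le C\eps^2|\log\eta|.\label{vol2}
\end{align}
The operator norm of the cofactor matrix of $A$ is $\sigma_2\cdots\sigma_r$, so $|dG|\ge\eps^{r-1}$ wherever $\sigma_2\ge\eps$.

By \eqref{Li}, $-\Delta|G|=|\nabla G|^2/|G|+O(1)$ in $\Omega$, near $K$. We multiply by $v^2$, where $v\in C_c^\infty(\Omega)$ is supported near $K$, and integrate by parts. This gives $\int v^2|\nabla G|^2|G|^{-1}\dm\le C\|v\|_\cH^2$. Using a cutoff and Fatou's lemma, we get
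\begin{equation}\label{weakhardy}
\int_Kw^2\frac{|\nabla G|^2}{|G|}\dm<\infty .
\end{equation}

We split $K\cap\{\eta\le|G|\le2\eta\}$ into the part where $|\nabla G|>\eta^{1/4}$, the part where $\sigma_2\le\eps$, and the rest. By \eqref{weakhardy}, \eqref{vol2} and Lemma~\ref{sublevel},
\[
\int_{K\cap\{\eta\le|G|\le2\eta\}}w^2\dm\le C\big(\eta^{1/2}+\eps^2|\log\eta|+\eps^{-N(r-1)}\eta^{1/(4s)}\big).
\]
If $\eps$ is a sufficiently small positive power of $\eta$, the right-hand side is at most $C\eta^\kappa$ for some $\kappa>0$. Summing over dyadic values of $\eta$ and using \eqref{vol3}, we obtain
\[
\int_{K\cap S_h}w^2\dm\le C\eta^\kappa+Ch^6|\log\eta| .
\]
The choice $\eta=h^{4/\kappa}$ gives \eqref{small}. The last assertion follows from Lemma~\ref{thom}.
\end{proof}

\section{Singular solutions and non-self-adjointness}\label{sec6}
In this section we show that the ranges of both $a$ and $q$ in Theorem~\ref{main} are optimal. The first result is the classical limit circle phenomenon; for product models see \cite{PRS}.

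\begin{theorem}\label{negative}
If $Z\ne\emptyset$ and $\mu$ has order $a\in\,]-1,3[$ along $Z$, then $\Delta$ is not essentially self-adjoint.
\end{theorem}
\begin{proof}
Some point of $Z$ is not characteristic, since otherwise all brackets of the $X_i$ would be tangent to $Z$. Near such a point the field $\sum_i(X_iG)X_i$ is transversal to $Z$. We take $t=G$, and coordinates $y_k$ which are constant along this field. Then $\nabla t\cdot\nabla y_k=0$. Writing $\mathrm d\mu=|t|^ab\dd y\dd t$ and $c=|\nabla t|^2>0$, we have for $t>0$
\[
\Delta=\frac1{t^ab}\,\partial_t\big(t^abc\,\partial_t\big)+\frac1b\sum_{k,l}\partial_{y_k}\big(b\,\nabla y_k\cdot\nabla y_l\;\partial_{y_l}\big).
\]
Let $\chi(y)\not\equiv0$ and $\zeta(t)$ be smooth cutoffs with small supports, with $\zeta=1$ near $0$ and $\zeta=0$ for $t\ge t_0$. For $t>0$ we set
\[
u_1=\chi(y)\zeta(t),\qquad u_2=u_1\int_t^{t_0}\frac{\mathrm ds}{s^a\,b(y,s)\,c(y,s)},
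\]
and we extend both functions by zero. For small $t$ they are annihilated by the first term of $\Delta$. Since $-1<a<3$, the functions $1$ and $\int_t^{t_0}s^{-a}\dd s$ are square integrable near $0$ with respect to $t^a\dd t$. Hence $u_1$ and $u_2$ belong to the domain of $\Delta^*$. Green's formula on $\{t>\eps\}$, with $\eps\to0$, gives
\[
\int(u_1\Delta u_2-u_2\Delta u_1)\dm=\int\chi^2\dd y\ne0 .
\]
So $\Delta^*$ is not symmetric.
\end{proof}

Theorems~\ref{main} and \ref{negative} together give the characterization announced in the introduction.

\begin{corol}\label{iff}
Let $M$ be a complete sub-Riemannian manifold, and let $\mu$ have order $a$ along a nonempty compact hypersurface $Z$, with an arbitrary set of characteristic points. Then $\Delta$ is essentially self-adjoint on $C_c^\infty(M\setminus Z)$ if and only if $a\le-1$ or $a\ge3$.
\end{corol}

Our last result shows that characteristic points do matter below the exponent two. Consider the Heisenberg structure $X_1=\partial_x-\frac y2\partial_z$, $X_2=\partial_y+\frac x2\partial_z$ on $\R^3$. For $\eps>0$ let
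\[
s=\frac{x^2+y^2}4,\qquad G=s+\eps z,\qquad \mathrm d\mu=|G|^{-1}\dd x\dd y\dd z .
\]
The origin is the only characteristic point of the paraboloid $Z=\{G=0\}$.

\begin{theorem}\label{sharp}
Let $1\le q<2$. If $\eps$ is small enough, there exists a non-negative locally Lipschitz function $u\in L^q(\mu)$ on $\R^3\setminus Z$ which satisfies $\Delta u\ge0$ and is not locally constant.
\end{theorem}
\begin{proof}
For functions of $(s,z)$ we have $|\nabla u|^2=s(u_s^2+u_z^2)$, and \eqref{Li} gives
\[
\Delta u=s(u_{ss}+u_{zz})+\frac{\eps(zu_s-su_z)}G .
\]
Write $z=R\cos\vartheta$, $s=R\sin\vartheta$, with $0\le\vartheta\le\pi$. Then
\begin{equation}\label{polar}
\Delta\big(R^{-\kappa}\psi(\vartheta)\big)=R^{-\kappa-1}\Big((\psi''+\kappa^2\psi)\sin\vartheta+\frac{\eps\psi'}{\sin\vartheta+\eps\cos\vartheta}\Big).
\end{equation}
Fix $\kappa\in\,]1/2,1/q[$ and let $\psi(\vartheta)=c+\cos(\kappa(\vartheta-c)_+)$. For small $c>0$, the first zero $\vartheta_0$ of $\psi$ is less than $\pi$. The function $\psi$ is of class $C^{1,1}$, it is constant on $[0,c]$, and $\psi''+\kappa^2\psi\ge c\kappa^2$. Hence, for small $\eps$, the function $\sin\vartheta+\eps\cos\vartheta$ is positive on $[0,\vartheta_0]$, and the right-hand side of \eqref{polar} is non-negative there.

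Let $u=(R^{-\kappa}\psi-1)_+$ for $\vartheta<\vartheta_0$, and $u=0$ elsewhere. This is a locally Lipschitz subsolution in $\R^3\setminus Z$ with bounded support, and it is not locally constant. Since $G$ is comparable to $R$ on the support of $u$, we have $\int u^q\dm\le C\int_0^CR^{-\kappa q}\dd R<\infty$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABB} A. Agrachev, D. Barilari and U. Boscain, \emph{A Comprehensive Introduction to Sub-Riemannian Geometry}, Cambridge University Press, 2020.
\bibitem{BR} D. Barilari and L. Rizzi, A formula for Popp's volume in sub-Riemannian geometry, \emph{Anal. Geom. Metr. Spaces} 1 (2013), 42--57.
\bibitem{Be} I. Beschastnyi, Closure of the Laplace--Beltrami operator on 2D almost-Riemannian manifolds and semi-Fredholm properties of differential operators on Lie manifolds, arXiv:2104.07745.
\bibitem{BL} U. Boscain and C. Laurent, The Laplace--Beltrami operator in almost-Riemannian geometry, \emph{Ann. Inst. Fourier} 63 (2013), 1739--1770.
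\bibitem{CCW} A. Carbery, M. Christ and J. Wright, Multidimensional van der Corput and sublevel set estimates, \emph{J. Amer. Math. Soc.} 12 (1999), 981--1015.
\bibitem{DFP} B. Devyver, M. Fraas and Y. Pinchover, Optimal Hardy weight for second-order elliptic operator: an answer to a problem of Agmon, \emph{J. Funct. Anal.} 266 (2014), 4422--4489.
\bibitem{ER} A. Edelman and N. R. Rao, Random matrix theory, \emph{Acta Numer.} 14 (2005), 233--297.
\bibitem{FPR} V. Franceschi, D. Prandi and L. Rizzi, On the essential self-adjointness of singular sub-Laplacians, \emph{Potential Anal.} 53 (2020), 89--112.
\bibitem{FPR2} V. Franceschi, D. Prandi and L. Rizzi, Recent results on the essential self-adjointness of sub-Laplacians, with some remarks on the presence of characteristic points, \emph{S\'emin. Th\'eor. Spectr. G\'eom.} 33 (2015--2016), 1--15.
\bibitem{Fr} K. O. Friedrichs, The identity of weak and strong extensions of differential operators, \emph{Trans. Amer. Math. Soc.} 55 (1944), 132--151.
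\bibitem{GM} M. Gallone and A. Michelangeli, \emph{Self-adjoint extension schemes and modern applications to quantum Hamiltonians}, arXiv:2201.10205.
\bibitem{GN} N. Garofalo and D.-M. Nhieu, Lipschitz continuity, global smooth approximations and extension theorems for Sobolev functions in Carnot--Carath\'eodory spaces, \emph{J. Anal. Math.} 74 (1998), 67--97.
\bibitem{GG} M. Golubitsky and V. Guillemin, \emph{Stable Mappings and Their Singularities}, Springer, 1973.
\bibitem{HMS} M. Hinz, J. Masamune and K. Suzuki, Removable sets and $L^p$-uniqueness on manifolds and metric measure spaces, \emph{Nonlinear Anal.} 234 (2023).
\bibitem{Ho} L. H\"ormander, Hypoelliptic second order differential equations, \emph{Acta Math.} 119 (1967), 147--171.
\bibitem{La} O. A. Ladyzhenskaya, \emph{The Boundary Value Problems of Mathematical Physics}, Springer, 1985.
\bibitem{LP} P. D. Lamberti and Y. Pinchover, $L^p$ Hardy inequality on $C^{1,\gamma}$ domains, arXiv:1611.00563.
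\bibitem{Ma} J. Martinet, Sur les singularit\'es des formes diff\'erentielles, \emph{Ann. Inst. Fourier} 20 (1970), 95--178.
\bibitem{NN} G. Nenciu and I. Nenciu, On confining potentials and essential self-adjointness for Schr\"odinger operators on bounded domains in $\R^n$, \emph{Ann. Henri Poincar\'e} 10 (2009), 377--394.
\bibitem{PRS} D. Prandi, L. Rizzi and M. Seri, Quantum confinement on non-complete Riemannian manifolds, \emph{J. Spectr. Theory} 8 (2018), 1221--1280.
\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics II}, Academic Press, 1975.
\bibitem{Sa} G. Savar\'e, Regularity results for elliptic equations in Lipschitz domains, \emph{J. Funct. Anal.} 152 (1998), 176--201.
\bibitem{Ya} S.-T. Yau, Some function-theoretic properties of complete Riemannian manifold and their applications to geometry, \emph{Indiana Univ. Math. J.} 25 (1976), 659--670.
\end{thebibliography}
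\end{document}
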